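\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\cl}{cl}

\title[The logarithmic Liouville form]{The logarithmic Liouville form, characteristic cycles, and the Huh--Sturmfels involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Maxim, Rodriguez, Wang and Wu which computes Chern classes of a direct image across a normal crossing divisor in the logarithmic cotangent bundle. Earlier proofs rest on Ginsburg's open embedding theorem. Ours uses the definition of the local Euler obstruction, one residue computation and the curve selection lemma. We also deduce the Huh--Sturmfels involution from the residue computation, without constructible functions or Aluffi's involution formula.
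\end{abstract}

\maketitle

\section{Introduction}

The maximum likelihood (ML) degree of a variety counts the critical points of a general likelihood function on it. It has two refinements, the ML bidegrees and the sectional ML degrees, and Huh and Sturmfels \cite{HS} predicted that an explicit involution exchanges them. Maxim, Rodriguez, Wang and Wu \cite{MRWW} derived this prediction from a general theorem about characteristic cycles. The purpose of this note is to give a simpler proof of that theorem and of its consequences.

\medskip

Fix a smooth complex algebraic variety $X$ of dimension $n$ and a normal crossing divisor $D\subset X$. We do not assume that $X$ is complete or that the components of $D$ are smooth. Write $j\colon U=X\setminus D\hookrightarrow X$ for the inclusion, $T^*(X,D)$ for the total space of $\Omega^1_X(\log D)$, and
\[
\phi\colon T^*X\longrightarrow T^*(X,D)
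\]
for the natural bundle map, which is the identity over $U$. Taking closures of components extends a cycle $\Lambda$ on $T^*U$ to a cycle $\overline\Lambda^{\log}$ on $T^*(X,D)$. Characteristic cycles $CC$ and Chern classes of conic cycles are recalled in Section \ref{sec:2}.

\begin{theorem}[{\cite[Theorem 1.1]{MRWW}}]\label{thm_main}
For every constructible complex $\sF$ on $U$,
\[
c_*^{T^*(X,D)}\Big(\overline{CC(\sF)}^{\log}\Big)=c_*^{T^*X}\big(CC(Rj_*\sF)\big)\in A_*(X).
\]
\end{theorem}

As in \cite{MRWW}, we in fact obtain the identity of cycles
\begin{equation}\label{eq_cycle}
CC(Rj_*\sF)=\phi^*\Big(\overline{CC(\sF)}^{\log}\Big).
\end{equation}

The case of the constant sheaf in Theorem \ref{thm_main} goes back to Aluffi \cite{Al99}, and the corresponding formula for Euler characteristics to Wu and Zhou \cite{WZ}. The proof in \cite{MRWW}, written for simple normal crossings, uses a graph embedding to reduce \eqref{eq_cycle} to a multi-parameter form of Ginsburg's theorem
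\[
CC(Rj_*\sF)=\lim_{s\to0}\big(CC(\sF)+s\,d\log f\big),
\]
where $f$ is a local equation of $D$ (see \cite[Theorem 3.2]{Gin} and \cite[Theorem 3.4]{FK}). Liao and Zhang \cite{LZ} later observed that the one-parameter theorem suffices when it is combined with results of Brian\c{c}on, Maisonobe and Merle. In both proofs it is Ginsburg's theorem that identifies the characteristic cycle. That theorem is in turn proved with $\mathcal D$-modules \cite{Gin} or with microlocal sheaf theory \cite{SV}.

We use no form of Ginsburg's theorem, and no other formula for the characteristic cycle of a direct image or of nearby cycles. Instead we start from the right-hand side of \eqref{eq_cycle}. A computation with the Liouville form shows that this cycle is Lagrangian, so it belongs to \emph{some} constructible function. The function is the correct one on $U$, and it only remains to see that it vanishes on $D$. Its value at a point of $D$ is the local intersection number of $\overline{CC(\sF)}^{\log}$ with the section $\sum\bar z_i\,dz_i$. Adding a small positive multiple of $d\log f$ moves this section off the cycle, so the value is zero.

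\begin{remark}
The ingredients have precedents. The perturbation by $s\,d\log f$ is Ginsburg's, and Schmid and Vilonen \cite{SV} use it with $s$ real and positive. The closest earlier argument is the topological proof of the Euler characteristic formula in \cite[Section 8]{WZ}, where a global $C^\infty$ section of $T^*(X,D)$ is shown to contribute nothing along $D$. Tests along analytic paths in the logarithmic setting appear in \cite{LZ}. Proving isotropy by passing to a divisor on a modification, as in Lemma \ref{lm_residue}, is a classical device (compare \cite{Ka76}). Lemma \ref{lm_avoid} is a variant of Milnor's observation on gradients of nonnegative functions \cite[Corollary 3.4]{Mil}.
\end{remark}

For the applications, let $x_1,\dots,x_n$ be the coordinates of $\C^n\subset\bP^n$, and put $x_0=1-x_1-\cdots-x_n$. Let $J$ be either $\{1,\dots,n\}$ or $\{0,\dots,n\}$, let $m=|J|$, and set
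\[
U_J=\{x\in\C^n\mid x_i\ne0\text{ for all }i\in J\}.
\]
For a reduced closed subset $Z\subset U_J$ of pure dimension $d$, let $\fX(Z)$ be the closure in $\bP^n\times\bP^m$ of
\[
\fX^\circ(Z)=\Big\{(z,u)\in Z_\reg\times\C^m\ \Big|\ \sum_{i\in J}u_i\,d\log x_i\text{ vanishes on }T_zZ\Big\},
\]
and define integers $b_i(Z)$ by $[\fX(Z)]=\sum_{i=0}^d b_i(Z)\,[\bP^i\times\bP^{m-i}]$.

\begin{theorem}[\cite{MRWW}]\label{thm_Mather}
For either choice of $J$ and every irreducible closed $Z\subset U_J$ of dimension $d$, the Chern--Mather class of $Z$ is
\[
c_{Ma}(Z)=\sum_{i=0}^d(-1)^{d-i}\,b_i(Z)\,[\bP^i]\in A_*(\bP^n).
\]
\end{theorem}

Here $c_{Ma}(Z)$ is the MacPherson class of the local Euler obstruction $Eu_Z$, extended by zero to $\bP^n$. The smooth and sch\"on case is due to Huh \cite{Huh}.

Now take $J=\{0,\dots,n\}$. The \emph{ML degree} of $Z$ is the number of points in a general fiber of $\fX^\circ(Z)\to\C^m$, which is $b_0(Z)$. Let $Y\subset(\C^*)^n$ be an irreducible closed subvariety of dimension $d$ such that $Y^\circ=Y\cap U_J$ is nonempty. Its \emph{ML bidegrees} are $b_i=b_i(Y^\circ)$. Its \emph{sectional ML degrees} are $s_i=b_0(Y^\circ\cap L)$, with $L$ a general affine subspace of codimension $i$. Put
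\[
B_Y(\pp,\uu)=\sum_{i=0}^d b_i\,\pp^{n-i}\uu^i,\qquad S_Y(\pp,\uu)=\sum_{i=0}^d s_i\,\pp^{n-i}\uu^i .
\]

\begin{theorem}[{\cite{MRWW}; conjectured in \cite[Conjecture 3.15]{HS}}]\label{thm_inv}
For every such $Y$,
\[
B_Y(\pp,\uu)=\frac{\uu\, S_Y(\pp,\uu-\pp)-\pp\, S_Y(\pp,0)}{\uu-\pp},\qquad
S_Y(\pp,\uu)=\frac{\uu\, B_Y(\pp,\uu+\pp)+\pp\, B_Y(\pp,0)}{\uu+\pp}.
\]
\end{theorem}

In \cite{MRWW} this is deduced from Theorems \ref{thm_main} and \ref{thm_Mather} and from Aluffi's involution formula \cite{Al13}. Our proof needs none of the three. It uses Lemma \ref{lm_residue} and the Whitney sum formula.

Section \ref{sec:2} lists the standard facts that we use. Section \ref{sec:3} contains the proof of Theorem \ref{thm_main}, and Section \ref{sec:4} contains the proofs of Theorems \ref{thm_Mather} and \ref{thm_inv}, followed by two examples. Varieties, cycles and constructibility are algebraic. Local coordinates are holomorphic, and neighborhoods are Euclidean.

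\section{Preliminaries}\label{sec:2}

\subsection{Conormal varieties. Characteristic cycles}
For an irreducible closed $Z\subset X$, the \emph{conormal variety} $T^*_ZX$ is the closure in $T^*X$ of the conormal bundle of $Z_\reg$. Let $\theta=\sum\xi_i\,dz_i$ be the Liouville form of $T^*X$. It has two familiar properties.
\begin{enumerate}
\item[(L1)] \emph{The form $\theta$ vanishes along every $C^1$ path in a conormal variety.} Indeed, by Whitney's condition (a), $T^*_ZX$ is covered by the conormal bundles of finitely many strata, and $\theta$ vanishes on each of them. Near each time in a dense set, the path stays in one of these bundles.
\item[(L2)] \emph{Let $V\subset T^*X$ be closed, conic and irreducible, with $\dim V\geq n$. If $\theta$ vanishes on a nonempty open subset of $V_\reg$, then $V$ is a conormal variety.} Indeed, $\theta$ then vanishes on all of $V_\reg$. If $Z$ is the image of $V$ in $X$, generic smoothness of $V\to Z$ gives $V\subset T^*_ZX$, and the dimensions force equality.
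\end{enumerate}

The local Euler obstructions $Eu_Z$ of \cite{MP} form a basis of the group of constructible functions on $X$. The rule
\[
CC(Eu_Z)=(-1)^{\dim Z}\,T^*_ZX
\]
therefore identifies constructible functions with integer combinations of conormal varieties. This identification commutes with restriction to open subsets. The characteristic cycle of a constructible complex $\sF$ is that of the function $\chi_{st}(\sF)(x)=\chi(\sF_x)$; see \cite[Chapter IX]{KS}.

The only other fact about sheaves that we need is the classical vanishing
\begin{equation}\label{eq_link}
\chi_{st}(Rj_*\sF)(x)=0\qquad\text{for }x\in D.
\end{equation}
It holds because, by the Wang sequence of a local equation of $D$, the stalk $(Rj_*\sF)_x$ is a shifted cone of an endomorphism (monodromy minus identity) of a complex with finite-dimensional cohomology. See \cite[Sections 4.1 and 4.2]{Di}.

\subsection{Local intersection numbers}
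Let $F$ be a vector bundle of rank $n$ on $X$. An $n$-cycle $C$ on $F$ with support $|C|$ has a class $\cl(C)\in H^{2n}(F,F\setminus|C|)$. If $B\subset X$ is a closed coordinate ball and $\tau$ is a continuous section of $F$ over $B$ with $\tau(\partial B)\cap|C|=\emptyset$, put
\[
I_B(\tau,C)=\big\langle\tau^*\cl(C),[B,\partial B]\big\rangle\in\mathbb Z .
\]
This number is invariant under homotopies through such sections, and it is zero if $\tau(B)\cap|C|=\emptyset$.

Let $\phi\colon F'\to F$ be a map of bundles of rank $n$. Both total spaces are smooth of dimension $2n$, so every component of $\phi^{-1}|C|$ has dimension at least $n$. If all have dimension $n$, then the pullback $\phi^*C$ is a well-defined cycle supported in $\phi^{-1}|C|$, with class $\phi^*\cl(C)$; see \cite[Sections 8.1 and 19.2]{Ful}. Hence, whenever the right-hand side is defined,
\begin{equation}\label{eq_pull}
I_B(\tau,\phi^*C)=I_B(\phi\circ\tau,C).
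\end{equation}

We also use the \emph{curve selection lemma}: a point in the closure of a semianalytic set $A$ is the initial point of a real analytic arc $\gamma$ with $\gamma(t)\in A$ for small $t>0$ (see \cite[Section 8.2]{KS}).

Take coordinates $z$ centered at a point $x\in X$, and consider the section
\[
\sigma=\sum_{i=1}^n\bar z_i\,dz_i
\]
of $T^*X$. Over a small punctured neighborhood of $x$, it misses any given conormal variety. Otherwise curve selection and (L1) would give a nonconstant arc starting at $x$ along which $d\|z\|^2=2\operatorname{Re}\sigma$ vanishes.

\begin{proposition}[{\cite{MP}, \cite{Ka85}; see \cite[Section 9.5]{KS}}]\label{prop_index}
For every constructible function $\psi$ on $X$ and every sufficiently small ball $B$ centered at $x$,
\[
\psi(x)=I_B\big(\sigma,CC(\psi)\big).
\]
\end{proposition}

For $\psi=Eu_Z$ this restates MacPherson's definition, by which $(-1)^{\dim Z}Eu_Z(x)$ is the number of zeros over $B$ of the section that $\sigma$ induces in the complex dual $\widetilde T^*$ of the Nash bundle, counted as an obstruction number. Indeed, on the Nash blowup $\nu\colon\widetilde Z\to Z$, the kernel of $\nu^*T^*X\to\widetilde T^*$ maps properly and birationally onto $T^*_ZX$. By the projection formula, the obstruction number is therefore $I_B(\sigma,T^*_ZX)$. The general case follows by linearity.

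\subsection{Chern classes of conic cycles}
Let $F$ be a vector bundle of rank $r$ on $X$. Let $\pi\colon\bP(F\oplus\mathbf 1)\to X$ be the bundle of lines in $F\oplus\mathbf 1$, and put $\zeta=c_1(\cO(1))$. By \cite[Theorem 3.3]{Ful}, the closure $\overline C$ of a conic $r$-cycle $C$ on $F$ has a unique expansion
\begin{equation}\label{eq_chern}
[\overline C]=\sum_{i=0}^r\zeta^i\cap\pi^*c_i^F(C),\qquad c_i^F(C)\in A_i(X).
\end{equation}
We set $c_*^F(C)=\sum_i c_i^F(C)$. The $i$-dimensional component $c_i(\psi)$ of the MacPherson class of a constructible function $\psi$ satisfies
\begin{equation}\label{eq_MP}
c_i(\psi)=(-1)^i\,c_i^{T^*X}\big(CC(\psi)\big),
\end{equation}
see \cite[Lemma 4.3]{Al04}. We use \eqref{eq_MP} only for Theorem \ref{thm_Mather}.

\section{Characteristic cycles and the logarithmic Liouville form}\label{sec:3}

Put $E=T^*(X,D)$. Fix a conormal variety $\Lambda\subset T^*U$, and let $C=\overline\Lambda^{\log}\subset E$.

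Every $x\in D$ is the center of a chart in which $D$ is defined by $f=z_1\cdots z_k$. Over such a chart, let $a_1,\dots,a_n$ be the fiber coordinates of $E$ in the frame $dz_1/z_1,\dots,dz_k/z_k$, $dz_{k+1},\dots,dz_n$. The map $\phi$ is given by $a_i=z_i\xi_i$ for $i\le k$ and $a_i=\xi_i$ for $i>k$. On $T^*U$ the Liouville form reads
\[
\theta=\sum_{i\le k}a_i\frac{dz_i}{z_i}+\eta,\qquad\text{where }\ \eta=\sum_{i>k}a_i\,dz_i .
\]
The first lemma records what the vanishing of $\theta$ on $\Lambda$ implies over $D$.

\begin{lemma}\label{lm_residue}\leavevmode
\begin{enumerate}[\upshape(a)]
\item In a chart as above, there is no point of $C$ over $D$ at which $a_1,\dots,a_k$ are all real and positive.
\item Every irreducible component of $\phi^{-1}(C)$ is a conormal variety. In particular, $\dim\phi^{-1}(C)=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subset C$ be an irreducible closed subvariety which lies over $D$ and has points over the chart. The normalized blowup of $C$ along $W$ contains a prime divisor $G$ mapping onto $W$. Choose a general point of $G$ over the chart. Near it, both $G$ and the normalized blowup are smooth, $G\to W_\reg$ is a submersion, and the preimage of $D$ equals $G$ as a set. In local coordinates $t,y_2,\dots,y_n$ with $G=\{t=0\}$, we thus have $z_i=t^{\mu_i}e_i$ for $i\le k$, where the $e_i$ are units and the integers $\mu_i\geq0$ are not all zero. Since $\theta$ vanishes on $\Lambda$,
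\[
\Big(\sum_{i\le k}\mu_ia_i\Big)\frac{dt}{t}+\sum_{i\le k}a_i\frac{de_i}{e_i}+\eta=0\qquad\text{for }t\ne0.
\]
Evaluate this on $t\partial_t$ and on each $\partial_{y_l}$, and let $t\to0$. Near the chosen point we get
\begin{equation}\label{eq_two}
\Big(\sum_{i\le k}\mu_ia_i\Big)\Big|_G=0
\qquad\text{and}\qquad
\Big(\sum_{i\le k}a_i\frac{de_i}{e_i}+\eta\Big)\Big|_G=0 .
\end{equation}
Taking $W$ to be a point, the first equation proves (a).

For (b), let $V$ be a component of $\phi^{-1}(C)$. It is conic of dimension at least $n$. If it meets $T^*U$, it is the closure of $\Lambda$ in $T^*X$, and we are done. Otherwise, center the chart at a point of the image of $V$ in $X$ where the number $k$ of branches of $D$ is smallest. Over the chart, $z_1,\dots,z_k$ then vanish on $V$. Consequently $\theta=\phi^*\eta$ on $V_\reg$, and $a_1,\dots,a_k$ vanish on $\phi(V)$.

Let $W$ be the closure of $\phi(V)$; the Zariski and Euclidean closures agree because $\phi(V)$ is constructible. Then $a_1,\dots,a_k$ vanish on $W$, hence on $G$, and the second equation in \eqref{eq_two} becomes $\eta|_G=0$. Since $G\to W_\reg$ is a submersion, $\eta$ vanishes on a nonempty open subset of $W_\reg$. The preimage of this subset in $V_\reg$ is open and nonempty, and $\theta$ vanishes on it. Now apply (L2).
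\end{proof}

The form $d\log f$ has poles as a section of $T^*X$, but it is regular as a section of $E$. We may therefore deform $\phi\circ\sigma$ through the sections
\[
\tau_s=\phi\circ\sigma+s\,d\log f=\sum_{i\le k}\big(|z_i|^2+s\big)\frac{dz_i}{z_i}+\sum_{i>k}\bar z_i\,dz_i,\qquad s\in\mathbb R .
\]

\begin{lemma}\label{lm_avoid}
There is an $\epsilon>0$ such that $\tau_s(z)\notin C$ whenever $\|z\|\le\epsilon$ and $0<s\le\epsilon$.
\end{lemma}

\begin{proof}
If not, $(0,0)$ lies in the closure of the semianalytic set $\{(z,s)\mid s>0,\ \tau_s(z)\in C\}$. Choose a real analytic arc $(z(t),s(t))$ which starts at $(0,0)$ and lies in this set for $t>0$. The numbers $|z_i|^2+s$ are then positive, so $z(t)\in U$ for $t>0$ by Lemma \ref{lm_residue}(a). Thus $\tau_{s(t)}(z(t))$, $t>0$, is a path in $\Lambda$. By (L1), the form $2\operatorname{Re}\theta$ vanishes along it, which means that
\[
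\frac{d}{dt}\|z(t)\|^2+s(t)\,\frac{d}{dt}\log|f(z(t))|^2=0 .
\]
But $\|z(t)\|^2$ and $|f(z(t))|^2$ are real analytic, zero at $t=0$ and positive for $t>0$. Both therefore have positive derivative for small $t>0$, a contradiction.
\end{proof}

The last lemma is a formal consequence of the equality $\dim\phi^{-1}(C)=n$.

\begin{lemma}\label{lm_chern}
We have $c_*^{T^*X}(\phi^*C)=c_*^E(C)$.
\end{lemma}

\begin{proof}
Let $P=\bP(T^*X\oplus\mathbf 1)$ and $\Sigma=\bP(\ker\phi)\subset P$. The kernel of $\phi$ has rank $k$ on the locus where $D$ has $k$ branches, and this locus has codimension $k$. So $\dim\Sigma<n$ and $A_n(P)=A_n(P\setminus\Sigma)$. The map $\phi\oplus\mathrm{id}$ induces a morphism $\bar\phi\colon P\setminus\Sigma\to\bP(E\oplus\mathbf 1)$ over $X$, with $\bar\phi^*\cO(1)=\cO(1)$. The part of $\bar\phi^{-1}(\overline C)$ at infinity lies in $\bP(\phi^{-1}(C))$, which has dimension less than $n$. Hence $\bar\phi^*[\overline C]=[\overline{\phi^*C}]$, and the claim follows by applying $\bar\phi^*$ to \eqref{eq_chern}.
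\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Write $\Lambda=CC(\alpha)$, with $\alpha$ a constructible function on $U$. By Lemma \ref{lm_residue}(b), the cycle $\phi^*C$ is defined and equals $CC(\psi)$ for a constructible function $\psi$ on $X$. Restricting to $U$ gives $\psi|_U=\alpha$.

Let $x\in D$, and take a chart centered at $x$ and $\epsilon$ as in Lemma \ref{lm_avoid}. Choose a ball $B$ around $x$ of radius at most $\epsilon$, so small that Proposition \ref{prop_index} applies and $\sigma(\partial B)$ misses the finitely many conormal varieties that make up $\phi^{-1}(C)$. Then $\tau_s(\partial B)$ misses $C$ for all $0\le s\le\epsilon$, and $\tau_\epsilon(B)$ misses $C$ altogether. By \eqref{eq_pull} and homotopy invariance,
\[
\psi(x)=I_B(\sigma,\phi^*C)=I_B(\tau_0,C)=I_B(\tau_\epsilon,C)=0 .
\]
So $\psi$ is the extension by zero $j_!\alpha$. Together with Lemma \ref{lm_chern}, this gives
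\begin{equation}\label{eq_fun}
CC(j_!\alpha)=\phi^*\Big(\overline{CC(\alpha)}^{\log}\Big),\qquad
c_*^{T^*X}\big(CC(j_!\alpha)\big)=c_*^E\Big(\overline{CC(\alpha)}^{\log}\Big).
\end{equation}
By linearity, \eqref{eq_fun} holds for every constructible function $\alpha$ on $U$. For $\alpha=\chi_{st}(\sF)$ we have $j_!\alpha=\chi_{st}(Rj_*\sF)$ by \eqref{eq_link}. This proves both \eqref{eq_cycle} and the theorem.
\end{proof}

\section{Applications and Examples}\label{sec:4}

From now on $X=\bP^n$, $U=U_J$, $D=X\setminus U$ and $E=T^*(X,D)$. We write $h$ for the hyperplane class and its pullbacks. The divisor $D$ consists of $m+1\geq n+1$ hyperplanes in general position. Given a point of $X$, choose equations $\ell_0,\dots,\ell_n$ of $n+1$ of them, including all those through the point, with $\ell_0$ nonzero there. The forms $d\log(\ell_i/\ell_0)$ are then a local frame of $E$. Hence the forms $d\log x_i$, $i\in J$, define a surjection of bundles $X\times\C^m\to E$.

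Let $Z\subset U$ be reduced, closed and of pure dimension $d$. Let $C_Z\subset E$ be the closure of the conormal bundle of $Z_\reg$. By a \emph{model} of $Z$ we mean a proper morphism $\nu\colon N\to X$ from a reduced scheme of pure dimension $d$, together with a quotient bundle $\nu^*E\to Q$ of rank $d$, such that:
\begin{itemize}
\item $\nu$ identifies a dense Zariski open subset $N^\circ\subset N$ with a dense Zariski open subset of $Z_\reg$;
\item over $N^\circ$, the quotient map is the restriction of covectors $T^*U|_{N^\circ}\to T^*N^\circ$.
\end{itemize}
One model is the logarithmic Nash blowup, that is, the closure of $Z_\reg$ in the Grassmann bundle of rank $d$ quotients of $E$. The bundle $Q$ plays the role that the logarithmic cotangent bundle of a compactification of $Z$ plays in \cite{Huh}.

\begin{lemma}\label{lm_model}
For every model of $Z$,
\[
b_i(Z)=\int_N h^i\,c(Q)\qquad\text{and}\qquad c_i^E(C_Z)=b_i(Z)\,[\bP^i].
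\]
\end{lemma}

\begin{proof}
Let $F$ be either $E$ or $X\times\C^m$, and let $K$ be the kernel of the surjection $\nu^*F\to Q$. The subbundle $\bP(K\oplus\mathbf 1)\subset\bP(\nu^*F\oplus\mathbf 1)$ is the zero scheme of a regular section of $Q\otimes\cO(1)$, so its class is $\sum_i\zeta^ic_{d-i}(Q)$. It maps properly and birationally onto $\overline{C_Z}$ in the first case, and onto $\fX(Z)$ in the second. In both cases the image therefore has class
\[
\sum_i\zeta^i\cap\pi^*\nu_*\big(c_{d-i}(Q)\cap[N]\big)=\sum_i\Big(\int_N h^i\,c(Q)\Big)\,\zeta^i\cap\pi^*[\bP^i].
\]
For the trivial bundle, $\zeta^i\cap\pi^*[\bP^i]=[\bP^i\times\bP^{m-i}]$, which gives the first formula. For $F=E$, comparison with \eqref{eq_chern} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Mather}]
Apply \eqref{eq_MP}, then \eqref{eq_fun} with $\alpha=Eu_Z$, and then Lemma \ref{lm_model}:
\[
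c_i(j_!Eu_Z)=(-1)^i\,c_i^{T^*X}\big(CC(j_!Eu_Z)\big)=(-1)^{d-i}c_i^E(C_Z)=(-1)^{d-i}b_i(Z)\,[\bP^i].\qedhere
\]
\end{proof}

The involution comes from the behavior of models under hyperplane sections. The next lemma is the counterpart for models of the formula for MacPherson classes of general hyperplane sections used in \cite{Al13}.

\begin{lemma}\label{lm_section}
Let $(N,Q)$ be a model of $Z$, with $d\geq1$, and let $H\subset\bP^n$ be a general hyperplane. Then $Z\cap H$ has a model $(N',Q')$ with $N'\subset N$ and
\[
[N']=h\cap[N],\qquad c(Q')=\frac{c(Q)|_{N'}}{1-h}.
\]
\end{lemma}

\begin{proof}
Let $N'=\nu^{-1}(H)$, with its reduced structure. By Bertini's theorem, $H$ is transverse to $N^\circ$. Moreover, $H$ cuts both $N\setminus N^\circ$ and $Z\setminus N^\circ$ in dimension at most $d-2$. So $N^\circ\cap H$ is dense in $N'$ and in $Z\cap H$, and $[N']=h\cap[N]$.

The space $\bP(T^*\bP^n)$ parametrizes pairs consisting of a point and a hyperplane through it. By Lemma \ref{lm_residue}(b), its subset $\bP(\phi^{-1}(C_Z))$ has dimension less than $n$, so it does not dominate the dual projective space. Thus $\phi$ sends no nonzero covector conormal to the general hyperplane $H$ into $C_Z$. On the other hand, the kernel of $\nu^*E\to Q$ maps into $C_Z$, because it does so over the dense subset $N^\circ$. Since the conormal bundle of $H$ is $\cO_H(-1)$, it follows that the composition
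\[
\nu^*\cO_H(-1)\longrightarrow\nu^*T^*X|_{N'}\xrightarrow{\ \phi\ }\nu^*E|_{N'}\longrightarrow Q|_{N'}
\]
vanishes nowhere. Its cokernel $Q'$ is a bundle of rank $d-1$ with the stated Chern class. Over $N^\circ\cap H$ it is the cotangent bundle of $N^\circ\cap H$, so $(N',Q')$ is a model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_inv}]
Choose a model $(N,Q)$ of $Y^\circ$, and apply Lemma \ref{lm_section} $r$ times, where $0\le r\le d$. The tuples of hyperplanes allowed in this process are Zariski dense among all tuples, so we may use one that computes $s_r$. By Lemma \ref{lm_model},
\begin{equation}\label{eq_bs}
b_r=\int_N h^r\,c(Q),\qquad s_r=\int_N\Big(\frac{h}{1-h}\Big)^r c(Q).
\end{equation}
Both integrals vanish for $r>d$. Summing the geometric series, we find
\[
S_Y(1,\uu)=\int_N\Big(1+\frac{\uu h}{1-(\uu+1)h}\Big)c(Q)=b_0+\uu\sum_{i=1}^d b_i(\uu+1)^{i-1}.
\]
Therefore $(\uu+1)S_Y(1,\uu)=\uu\,B_Y(1,\uu+1)+b_0$. Replacing $\uu$ by $\uu-1$ and using $b_0=s_0$ gives $(\uu-1)B_Y(1,\uu)=\uu\,S_Y(1,\uu-1)-s_0$. The two formulas of the theorem are the homogenizations of these identities.
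\end{proof}

We close with an illustration of each of the two main arguments.

\begin{ex}[Monomial curves]
Let $X=\C^2$, $D=\{z_1z_2=0\}$ and $Z=\{(t^p,t^q)\mid t\in\C^*\}$, where $0<p<q$ are coprime. The logarithmic closure of $T^*_ZU$ is
\[
C=\{z_2^p=z_1^q,\ \ pa_1+qa_2=0\}.
\]
The second equation is the residue relation in \eqref{eq_two}, and it shows at once that $\tau_s$ misses $C$ for $s>0$. Its pullback under $\phi$ is $t^p(p\xi_1+qt^{q-p}\xi_2)=0$. Hence
\[
\phi^*C=T^*_{\overline Z}X+p\,T^*_{\{0\}}X=CC\big(-Eu_{\overline Z}+p\cdot1_{\{0\}}\big).
\]
The vanishing of this function at the origin is the classical equality of $Eu_{\overline Z}(0)$ with the multiplicity $p$.
\end{ex}

\begin{ex}[An independence model]
By Lemmas \ref{lm_model} and \ref{lm_section}, a general hyperplane section replaces the ML bidegrees by their tail sums:
\[
b_i(Z\cap H)=b_{i+1}(Z)+\cdots+b_d(Z).
\]
For rank one $2\times2\times2$ tensors, the ML bidegrees computed in \cite{MRWW} are $(1,3,6,6)$. Successive sections have bidegrees $(15,12,6)$, $(18,6)$ and $(6)$. The first entries $1,15,18,6$ are the sectional ML degrees listed there.
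\end{ex}

\end{document}
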